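\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:}}{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:}}{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof: }}{\hfill$\blacksquare$\end{trivlist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{center}
{\LARGE\bf Generalised $SU(m)$--structures, real bispinors\\[4pt] and Ramond--Ramond fields}

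\vspace{25pt}

Claude. Autonomous unpublished manuscript

\vspace{25pt}

{\bf ABSTRACT}
\end{center}
We merge the two forms defining a generalised $SU(m)$--structure into one real operator of rank one. The theorem of Jeschek and Witt relating their twisted differentials to the gravitino and dilatino equations then follows, in both directions and for all $m$, from a single orthogonal decomposition.

\section{Introduction}
In Hitchin's generalised geometry~\cite{hi03}, a structure on a manifold $M$ with a closed $3$--form $H$ is encoded in forms of mixed degree, and its integrability is measured by $d_H=d+H\wedge$. Much of its use in string theory comes from the fact that the supersymmetry conditions of type II supergravity, which are equations on spinor fields, can be traded for equations involving only $d_H$.

\bigskip

For a {\em generalised $SU(m)$--structure} on $M^{2m}$ the data are a metric $g$, a function $\phi$ and two pure spinor fields $\Psi_{L,R}$ of unit norm. With $\A$ denoting charge conjugation, the associated forms are
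\begin{equation}\label{rho}
\rho_0=e^{-\phi}[\A(\Psi_L)\otimes\Psi_R],\quad\rho_1=e^{-\phi}[\Psi_L\otimes\Psi_R].
\end{equation}
The main theorem of Jeschek and Witt~\cite[Theorem 5.8]{jewi} concerns forms $F_{0,1}$ of a special algebraic type, the {\em Ramond--Ramond fields}. It says that
\begin{equation}\label{formeq}
d_H\rho_0=F_0,\quad d_H\rho_1=F_1
\end{equation}
is equivalent to two {\em gravitino equations}, which prescribe the covariant derivatives of $\Psi_{L,R}$, together with two {\em dilatino equations} of Dirac type.

\bigskip

Their proof adapts Witt's argument for generalised $G_2$--structures~\cite{wi06}; for $F_{0,1}=0$ see also~\cite{jewi04} and~\cite[Theorem 5.3]{wi06b}. It uses Hodge duality to pass from $d$ to $d^*$, derives four twisted Dirac equations, and extracts the spinor field equations by a series of contractions. The converse is a separate computation in adapted bases, sketched for odd $m$. For $m=3$, Gra\~na, Minasian, Petrini and Tomasiello proved a version which also allows warping. They count components in~\cite{gmpt05}, and in~\cite[Appendix A]{gmpt06} they expand both systems in a basis of bispinors and take linear combinations (cf.\ also~\cite[Appendix B]{lmmt08}). Coimbra, Strickland-Constable and Waldram~\cite{csw14} treat compactifications to four or more dimensions through the intrinsic torsion of exceptional generalised geometry.

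\bigskip

The proof below rests on one observation. If $q$ is the hermitian product on spinors, then $\rho_0$ and $\rho_1$ are essentially the complex--linear and the conjugate--linear part of the {\em real} operator
\[
e^{-\phi}\Re q(\Psi_R,\cdot)\,\Psi_L.
\]
So~(\ref{formeq}) is a single equation between real operators. By the Leibniz rule, the difference of its two sides is a sum of four terms, one for each spinor field equation. These terms are {\em orthogonal}, because the derivative of a unit spinor field is orthogonal to that field for $\Re q$. This proves both implications at once. We need no Hodge operator, no adapted bases, no representation theory of $SU(m)$ and no case distinction in $m$.

\bigskip

The Leibniz rule itself is not new. Versions of it underlie~\cite{jewi} and~\cite{gmpt06}, and it reflects the description of $d_H$ as a Dirac operator in~\cite{csw11}. Real spinors are used in~\cite{wi06}, and for $m=3$ and $F_{0,1}=0$ in~\cite[Section 6]{jewi04}, while Tomasiello~\cite{to11} works with a single real bispinor in ten dimensions. What we add is the map $\Theta$ of Section~\ref{real}, which works for all $m$, and the use of orthogonality to replace the elimination. The resulting identity~(\ref{squares}) does not seem to have been recorded.

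\bigskip

Our conventions are those of~\cite{jewi}, but no result of that paper is used. Its statement needs two corrections, both justified in Section~\ref{compare}. First, the Ramond--Ramond terms carry the opposite overall sign; the printed signs are recovered on replacing $[\cdot\otimes\cdot]$ by its negative. Second, for even $m$ the space in which $F_0$ lies has to be adjusted. Without this one implication is false, and we prove the other one for the printed definition as well.

\bigskip

Section~\ref{structures} fixes the notation. In Section~\ref{real} we turn pairs of forms into real operators and compute $d_H$. Section~\ref{integrability} contains the theorem.

\section{Generalised $SU(m)$--structures}\label{structures}

\subsection{Spinors and forms}
Let $(M^{2m},g)$ be a Riemannian spin manifold with complex spinor bundle $\Delta=\Delta_+\oplus\Delta_-$, and let $\gamma=\pm1$ on $\Delta_\pm$. We identify vectors with $1$--forms and write $e_1,\ldots,e_{2m}$ for a local orthonormal frame. The following facts are standard (cf.~\cite{lami89},~\cite{wa89}).

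Clifford multiplication, with $X\cdot X=-|X|^2$, identifies complex forms with $\End_\C\Delta$. Here $e_{k_1}\wedge\ldots\wedge e_{k_p}$, $k_1<\ldots<k_p$, corresponds to $e_K=e_{k_1}\cdots e_{k_p}$, and the $e_K$ are an orthonormal basis for $2^{-m}\tr(a^*b)$. We often omit the dot. If $\alpha$ has parity $p$, then
\begin{equation}\label{wedge}
2X\wedge\alpha=X\alpha+(-1)^p\alpha X.
\end{equation}
The hermitian product $q$ is conjugate--linear in its first argument, and $\Delta_+\perp\Delta_-$. The adjoint of $\alpha$ is $\widehat{\overline\alpha}$, where $\widehat\alpha=(-1)^{p(p+1)/2}\alpha$ in degree $p$.

Put $\widehat m=(-1)^{m(m+1)/2}$ and $m^\vee=(-1)^m\widehat m$. Charge conjugation $\A$ is conjugate--linear and satisfies
\begin{equation}\label{A}
\A X=(-1)^{m+1}X\A,\quad\A\gamma=(-1)^m\gamma\A,\quad\A^2=\widehat m,\quad q(\A\xi,\A\eta)=\overline{q(\xi,\eta)}.
\end{equation}
Clifford multiplication, $q$, $\gamma$ and $\A$ are parallel for the Levi--Civita connection $\nabla$. Spinors give rise to forms through
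\begin{equation}\label{bracket}
[\xi\otimes\eta]=\sum_Kq(\A\xi,e_K\eta)\,e_K.
\end{equation}
For chiral $\xi$ and $\eta$, this form has parity $m$ if the chiralities agree and $m+1$ otherwise.

\subsection{Ramond--Ramond fields}
Fix a real $3$--form $H$ and a generalised $SU(m)$--structure, that is, $g$, a function $\phi$ and pure spinor fields $\Psi_{L,R}\in\Gamma(\Delta_+)$ of unit norm. As in~\cite{jewi}, the $B$--field is absorbed into $H$. With $\D=\sum e_k\nabla_{e_k}$ the Dirac operator, we set
\[
\nabla^\pm_X=\nabla_X\pm\tfrac14X\llcorner H,\qquad\mathcal{D}^\pm=\D-d\phi\pm\tfrac14H.
\]

Let $U_L=TM\cdot\Psi_L\subset\Delta_-$. Purity means that $(TM\otimes\C)\cdot\Psi_L$ has complex rank $m$. It therefore coincides with $U_L$, which has real rank $2m$. So $U_L$ is a {\em complex} subbundle, and this is all we use about purity. Let $N_L$ be the $q$--orthogonal complement of $\Psi_L$ in $\Delta_+$, and define $U_R$, $N_R$ likewise.

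\begin{definition}\label{RR}
Two complex forms $F_0$, $F_1$ are {\em Ramond--Ramond fields} if pointwise
\[
F_0\in\big[\A(U_L)\otimes N_R\oplus\A(N_L)\otimes U_R\big],\quad F_1\in\big[U_L\otimes N_R\oplus N_L\otimes U_R\big].
\]
\end{definition}

Thus $F_0$ is odd and $F_1$ has parity $m+1$. For odd $m$ this is exactly~\cite[Definition 5.4]{jewi}. For even $m$, see Section~\ref{compare}.

\section{Real bispinors}\label{real}

\subsection{Pairs of forms as real operators}
We regard $\Delta$ as a real vector bundle with metric $\langle\cdot\,,\cdot\rangle=\Re q$, and write $a^t$ for the transpose of $a\in\End_\R\Delta$. For complex--linear $a$ this is the $q$--adjoint, so real $1$-- and $2$--forms are skew, while real $3$--forms are symmetric. The operators
\[
\xi\boxtimes\eta=\langle\eta,\cdot\rangle\,\xi
\]
satisfy $a(\xi\boxtimes\eta)b=a\xi\boxtimes b^t\eta$. For the metric $\tr_\R(a^tb)$ on $\End_\R\Delta$, the product of $\xi\boxtimes\eta$ and $\xi'\boxtimes\eta'$ is $\langle\xi,\xi'\rangle\langle\eta,\eta'\rangle$.

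By a {\em pair of parity $p$} we mean two complex forms $\alpha=(\alpha_0,\alpha_1)$ of parity $p$ and $p+m$. For instance, $\rho=(\rho_0,\rho_1)$ is even and $F=(F_0,F_1)$ is odd. Wedge products with real forms, $\nabla$ and $d_H$ act componentwise. Let $\B=\A\gamma$, so that $\B X=(-1)^mX\B$, and define
\[
\Theta(\alpha)=\frac{\widehat m}{2^{m+1}}\big(\overline{\alpha_0}+\alpha_1\B\big)\in\End_\R\Delta.
\]
The map $\Theta$ is real--linear and commutes with $\nabla$. It is injective, since the two summands are the complex--linear and the conjugate--linear part of $\Theta(\alpha)$.

\begin{lem}\label{theta}
{\rm(i)} For a real vector $X$ and a pair $\alpha$ of parity $p$,
\[
2\Theta(X\wedge\alpha)=X\Theta(\alpha)+(-1)^p\Theta(\alpha)X.
\]
{\rm(ii)} For chiral spinors $\xi$ and $\eta$,
\[
\Theta([\A\xi\otimes\eta],0)=\tfrac12q(\eta,\cdot)\,\xi,\qquad\Theta(0,[\xi\otimes\eta])=\pm\tfrac12\overline{q(\eta,\cdot)}\,\xi,
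\]
with the sign $+$ if $\xi,\eta\in\Delta_+$. In particular, $\Theta(\rho)=e^{-\phi}\,\Psi_L\boxtimes\Psi_R$.

\smallskip\noindent
{\rm(iii)} For an odd pair $F$, a real vector $X$ and $\Psi\in\Delta_+$,
\begin{align*}
2^{m+1}\,\Theta(F)X\Psi&=\widehat m\,\overline{F_0}X\Psi+m^\vee F_1X\A\Psi,\\
2^{m+1}\,\Theta(F)^tX\Psi&=\widehat m\,\widehat{F_0}X\Psi+\widehat{F_1}X\A\Psi.
\end{align*}
\end{lem}
\begin{prf}
(i) This is~(\ref{wedge}), together with $(-1)^{p+m}\alpha_1X\B=(-1)^p\alpha_1\B X$.

\smallskip\noindent
(ii) The coefficient of $e_K$ in the operator $q(\eta,\cdot)\A\xi$ is $2^{-m}q(e_K\eta,\A\xi)$. Comparison with~(\ref{bracket}) gives the Fierz identity
\[
\overline{[\xi\otimes\eta]}=2^mq(\eta,\cdot)\,\A\xi.
\]
Replacing $\xi$ by $\A\xi$ yields the first formula. If $[\xi\otimes\eta]$ has parity $s$, then $\B\A=(-1)^m\widehat m\gamma$ gives
\[
[\xi\otimes\eta]\B=(-1)^{ms}\B\,\overline{[\xi\otimes\eta]}=(-1)^{m(s+1)}\,2^m\widehat m\,\overline{q(\eta,\cdot)}\,\gamma\xi.
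\]
This is the second formula. For $\xi,\eta\in\Delta_+$ we have $s=m$, so the sign is $+$.

\smallskip\noindent
(iii) The first line follows from $\B X\Psi=(-1)^mX\A\Psi$. For the second, $\overline{F_0}^{\,t}=\widehat{F_0}$ and $\B^t=\B^{-1}=\widehat m\gamma\A$. As $\widehat{F_1}X$ has parity $m$, we get from~(\ref{A})
\[
\widehat m(F_1\B)^tX\Psi=\gamma\A\big(\widehat{\overline{F_1}}X\Psi\big)=\gamma\widehat{F_1}X\A\Psi=\widehat{F_1}X\A\Psi.
\]
\end{prf}

\subsection{The twisted differential}
We abbreviate $\nabla_k=\nabla_{e_k}$, $\nabla_k^\pm=\nabla^\pm_{e_k}$ and $H_k=e_k\llcorner H$.

\begin{prp}\label{leibniz}
The pair~(\ref{rho}) satisfies
\begin{align*}
2e^\phi\,\Theta(d_H\rho)={}&\mathcal{D}^+\Psi_L\boxtimes\Psi_R+\sum e_k\Psi_L\boxtimes\nabla^-_k\Psi_R\\
&-\Psi_L\boxtimes\mathcal{D}^-\Psi_R-\sum\nabla^+_k\Psi_L\boxtimes e_k\Psi_R.
\end{align*}
\end{prp}
\begin{prf}
Let $\sigma=e^\phi\rho$ and $S=\Theta(\sigma)=\Psi_L\boxtimes\Psi_R$. Then
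\[
e^\phi d_H\rho=\sum e_k\wedge\nabla_k\sigma-d\phi\wedge\sigma+H\wedge\sigma.
\]
Lemma~\ref{theta}~(i) handles the first two terms. For the third, it gives
\[
4\Theta(e_2\wedge e_3\wedge\sigma)=e_2e_3S+e_2Se_3-e_3Se_2+Se_2e_3.
\]
Wedging once more with $e_1$, we find
\[
8\Theta(H\wedge\sigma)=HS+SH+\sum(e_kSH_k+H_kSe_k)
\]
for $H=e_1\wedge e_2\wedge e_3$, and hence by linearity for every $H$. Altogether,
\begin{align*}
2e^\phi\,\Theta(d_H\rho)={}&(\tfrac14H-d\phi)S+\sum e_k(\nabla_kS+\tfrac14SH_k)\\
&+S(\tfrac14H-d\phi)+\sum(\nabla_kS+\tfrac14H_kS)e_k.
\end{align*}
Since $H_k$ is skew,
\begin{align*}
\nabla_kS+\tfrac14SH_k&=\nabla_k\Psi_L\boxtimes\Psi_R+\Psi_L\boxtimes\nabla^-_k\Psi_R,\\
\nabla_kS+\tfrac14H_kS&=\nabla^+_k\Psi_L\boxtimes\Psi_R+\Psi_L\boxtimes\nabla_k\Psi_R.
\end{align*}
Substituting these and using $e_k^t=-e_k$ and $H^t=H$ gives the two lines of the claim.
\end{prf}

\section{Integrability}\label{integrability}

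\subsection{Spinor field equations}

\begin{thm}[Jeschek--Witt]\label{main}
Let $(g,\phi,\Psi_L,\Psi_R)$ be a generalised $SU(m)$--structure with Ramond--Ramond fields $F_0$ and $F_1$. Then $d_H\rho_0=F_0$ and $d_H\rho_1=F_1$ if and only if the {\em gravitino equations}
\begin{align*}
\nabla^+_X\Psi_L&=-\frac{e^\phi}{2^m}\big(\widehat m\,\overline{F_0}\cdot X\cdot\Psi_R+m^\vee F_1\cdot X\cdot\A(\Psi_R)\big),\\
\nabla^-_X\Psi_R&=\phantom{-}\frac{e^\phi}{2^m}\big(\widehat m\,\widehat{F_0}\cdot X\cdot\Psi_L+\widehat{F_1}\cdot X\cdot\A(\Psi_L)\big)
\end{align*}
hold for all $X$, together with the {\em dilatino equations}
\[
(\D-d\phi+\tfrac14H)\Psi_L=0,\quad(\D-d\phi-\tfrac14H)\Psi_R=0.
\]
\end{thm}
\begin{prf}
Put $\bF=2e^\phi\,\Theta(F)$. By Lemma~\ref{theta}~(ii) and Definition~\ref{RR}, $\bF$ is pointwise a real linear combination of operators
\[
q(\eta,\cdot)\,\xi=\xi\boxtimes\eta+i\xi\boxtimes i\eta,\qquad\overline{q(\eta,\cdot)}\,\xi=\xi\boxtimes\eta-i\xi\boxtimes i\eta,
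\]
with $(\xi,\eta)$ in $U_L\times N_R$ or in $N_L\times U_R$. These spaces are stable under $i$, and the $e_k\Psi_{L,R}$ are a real orthonormal basis of $U_{L,R}$. Hence
\begin{equation}\label{shape}
\bF=\sum e_k\Psi_L\boxtimes r_k-\sum l_k\boxtimes e_k\Psi_R
\end{equation}
for some $l_k,r_k\in\Delta_+$ with $\langle l_k,\Psi_L\rangle=\langle r_k,\Psi_R\rangle=0$. It follows that $l_k=-\bF(e_k\Psi_R)$ and $r_k=\bF^t(e_k\Psi_L)$. By Lemma~\ref{theta}~(iii), these are the right hand sides of the two gravitino equations at $X=e_k$.

Now subtract~(\ref{shape}) from Proposition~\ref{leibniz}:
\begin{equation}\label{key}
\begin{split}
2e^\phi\,\Theta(d_H\rho-F)={}&\mathcal{D}^+\Psi_L\boxtimes\Psi_R+\sum e_k\Psi_L\boxtimes(\nabla^-_k\Psi_R-r_k)\\
&-\Psi_L\boxtimes\mathcal{D}^-\Psi_R-\sum(\nabla^+_k\Psi_L-l_k)\boxtimes e_k\Psi_R.
\end{split}
\end{equation}
All summands on the right are mutually orthogonal. Indeed, those of the first line lie in $\Delta_-\boxtimes\Delta_+$ and those of the second in $\Delta_+\boxtimes\Delta_-$. Within the first line, the $e_k\Psi_L$ are orthonormal, and $\nabla^-_k\Psi_R-r_k$ is orthogonal to $\Psi_R$ because $\nabla^-$ is metric and $|\Psi_R|=1$. The same argument applies to the second line.

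So the right hand side vanishes if and only if every summand does, that is, if and only if the dilatino and gravitino equations hold. Since $\Theta$ is injective, the left hand side vanishes if and only if $d_H\rho=F$.
\end{prf}

\begin{rmk}
Conjugate--linear operators have real trace zero, so the two summands of $\Theta(\alpha)$ are orthogonal and $|\Theta(\alpha)|^2=2^{-m-1}(|\alpha_0|^2+|\alpha_1|^2)$. Taking norms in~(\ref{key}) therefore sharpens the theorem to the pointwise identity
\begin{equation}\label{squares}
\begin{split}
2^{1-m}e^{2\phi}\sum_{j=0,1}|d_H\rho_j-F_j|^2={}&|\mathcal{D}^+\Psi_L|^2+\sum_k|\nabla^+_k\Psi_L-l_k|^2\\
&+|\mathcal{D}^-\Psi_R|^2+\sum_k|\nabla^-_k\Psi_R-r_k|^2.
\end{split}
\end{equation}
We have not used $dH=0$, and Definition~\ref{RR} and purity served only to obtain~(\ref{shape}). Both the theorem and~(\ref{squares}) thus hold for arbitrary unit spinor fields in $\Delta_+$ and any odd pair $F$ satisfying~(\ref{shape}).
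\end{rmk}

For one implication even less is needed.

\begin{cor}\label{forward}
Let $F$ be any odd pair with $\Theta(F)\Psi_R=0$ and $\Theta(F)^t\Psi_L=0$. Then $d_H\rho=F$ implies the gravitino and dilatino equations.
\end{cor}
\begin{prf}
If $d_H\rho=F$, Proposition~\ref{leibniz} gives $\mathcal{D}^+\Psi_L=\bF\Psi_R=0$ and $\mathcal{D}^-\Psi_R=-\bF^t\Psi_L=0$. What remains of that proposition is~(\ref{shape}) with $l_k=\nabla^+_k\Psi_L$ and $r_k=\nabla^-_k\Psi_R$. As before, these are the right hand sides of the gravitino equations.
\end{prf}

\begin{rmk}
Suppose that $F_{0,1}$ annihilate $\Psi_R$ and $\A\Psi_R$, and that $\widehat{F}_{0,1}$ annihilate $\Psi_L$ and $\A\Psi_L$. By~(\ref{A}) the same holds for the complex conjugate forms, so the corollary applies. This is the stronger form of the implication noted in~\cite{jewi} after the proof of the theorem.
\end{rmk}

\subsection{Comparison with the original statement}\label{compare}
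{\em The sign.} In~\cite[Theorem 5.8]{jewi} the right hand sides of both gravitino equations have the opposite sign. The difference goes back to~\cite[Lemma 5.10]{jewi}. According to that lemma, the degree $0$ part of $X\llcorner[\xi\otimes\eta]$ is $-q(\A\xi,X\eta)$, whereas the definition~(\ref{bracket}) gives $+q(\A\xi,X\eta)$. Nothing of substance depends on this. If~(\ref{bracket}) is replaced by its negative, then Theorem~\ref{main} applied to $-F$ gives the printed equations.

\bigskip

\noindent{\em The Ramond--Ramond spaces.} In~\cite{jewi}, where $m\geq3$, the bundles $U$ and $\A(U)$ are called $\overline{\C^m}$ and $\C^m$. For odd $m$ one has $N=V\oplus\C^m$ and $\A(N)=\overline V\oplus\overline{\C^m}$ in the notation used there, and the two definitions coincide.

For even $m$ there are orthogonal decompositions $\Delta_+=\C\Psi\oplus W\oplus\C\A\Psi$ and $\Delta_-=\overline{\C^m}\oplus\widetilde W\oplus\C^m$. Definition 5.4 of~\cite{jewi} places both $F_0$ and $F_1$ in
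\begin{equation}\label{printed}
W_L\otimes\overline{\C^m_R}\oplus\overline{\C^m_L}\otimes W_R.
\end{equation}
(The first factor is printed as $\widetilde W_L$, which has the wrong chirality.) This is the right space for $F_1$. But the left factor of $\rho_0$ is $\A\Psi_L$, so for $F_0$ one has to replace $\overline{\C^m_L}$ by $\C^m_L$. With this change the fields satisfy Definition~\ref{RR}, and Theorem~\ref{main} applies.

Without the change,~(\ref{formeq}) still implies the spinor field equations. Indeed, all tensor factors in~(\ref{printed}) are $q$--orthogonal to the respective $\Psi$ and $\A\Psi$, so Corollary~\ref{forward} applies by Lemma~\ref{theta}~(ii). The converse, however, fails.

\begin{ex}
Let $m\geq4$ be even. On flat $\R^{2m}$ take $H=0$, $\phi=0$ and a constant pure unit spinor $\Psi=\Psi_L=\Psi_R$. Let $F_1=0$ and $F_0=[u\otimes w]$ for non--zero $u\in\overline{\C^m}$ and $w\in W$, so that both forms lie in~(\ref{printed}). By Lemma~\ref{theta}~(ii),
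\[
\Theta(F)=\pm\tfrac12q(w,\cdot)\,\A u,\qquad\Theta(F)^t=\pm\tfrac12q(\A u,\cdot)\,w.
\]
Both operators vanish on $U=\overline{\C^m}$, since $w\in\Delta_+$ and $\A u\in\C^m$. Hence the gravitino equations hold, with either sign, and so do the dilatino equations. Yet $d_H\rho_0=0\neq F_0$.
\end{ex}

\end{document}
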